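\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{xcolor,tikz,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{prob}[equation]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[2]{\langle #1,#2\rangle}
\newcommand{\paint}[2]{\foreach \y/\z in {#2}{\fill[#1] (\y,\z) rectangle ++(1,1);}}

\title{Extremal Bounds for Four-Neighbour Bootstrap Percolation in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$r$-neighbour bootstrap process}, a vertex of a graph catches an infection once $r$ of its neighbours have it, and a set \emph{percolates} if infecting it leads to the infection of the whole graph. Dukes, Noel and Romer conjectured that, for every $d\geq4$, the surface area bound gives the minimum size of a percolating set for the $d$-neighbour process in all $d$-dimensional grids with long enough sides. We prove the case $d=4$ up to an absolute additive constant: in an $a\times b\times c\times e$ grid with sides at least $18$, the minimum is $\frac14(abc+abe+ace+bce)+O(1)$. If all sides are even and at least $6$, then the error term vanishes. We also show that the bound is attained by a three-parameter family of grids in every dimension $d\geq4$ that is a power of two. All constructions are explicit and are verified without a computer.
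\end{abstract}

\section{Introduction}

Bootstrap percolation was proposed by Chalupa, Leath and Reich~\cite{CLR} in their study of disordered magnets. Fix a graph $G$, an integer $r\geq1$ and a set $A_0$ of \emph{infected} vertices. The \emph{$r$-neighbour process} is the sequence of sets given by
\[A_t:=A_{t-1}\cup\{v\in V(G): |N_G(v)\cap A_{t-1}|\geq r\}\qquad(t\geq1),\]
and $A_0$ \emph{percolates} if these sets exhaust $V(G)$. The basic extremal question asks how small a percolating set can be. Let $[n]:=\{1,\dots,n\}$, and write $m(a_1,\dots,a_d;r)$ for the answer when $G$ is the grid $\prod_{i=1}^d[a_i]$, in which two points are adjacent if their $\ell_1$-distance is one.

The best known case is $r=d$. For $\mathbf a=(a_1,\dots,a_d)$, let
\[\sigma(\mathbf a):=\sum_{j=1}^d\prod_{i\neq j}a_i\]
be the number of axis-parallel lines in the grid, which is half of its surface area. The surface area of the infected region cannot grow under the $d$-neighbour process, and so
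\begin{equation}\label{eq:SA}
m(\mathbf a;d)\geq\sigma(\mathbf a)/d;
\end{equation}
see~\cite{Pete} or~\cite[Proposition~2.2]{DNR}. Equality holds for cubes, that is, $m(n,\dots,n;d)=n^{d-1}$~\cite{Winkler,PS}. After rounding up, \eqref{eq:SA} is also tight for all rectangles~\cite{BB}. Dukes, Noel and Romer~\cite{DNR} proved the same for $3$-dimensional grids with sides at least $11$, and Dolphin and Dukes~\cite{DD} lowered $11$ to $7$. It is expected that this pattern continues.

\begin{conj}[{Dukes, Noel and Romer~\cite[Conjecture~7.1]{DNR}}]\label{conj:DNR}
Let $d\geq4$. If $\min_i a_i$ is large enough in terms of $d$, then $m(\mathbf a;d)=\lceil\sigma(\mathbf a)/d\rceil$.
\end{conj}

To our knowledge, cubes were the only grids for which this had been confirmed. For other grids, one can place the periodic construction of Huang and Lee~\cite{HL} on the $d$ faces through a corner. This gives $m(\mathbf a;d)\leq\sigma(\mathbf a)/d+O(n^{d-2})$, where $n$ is the longest side, and so leaves a quadratic gap when $d=4$. Our first result reduces this gap to a constant, whatever the shape of the grid.

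\begin{thm}\label{thm:constant}
There is an absolute constant $C$ such that, for all $a_1,a_2,a_3,a_4\geq18$,
\[0\leq m(a_1,a_2,a_3,a_4;4)-\frac{a_1a_2a_3+a_1a_2a_4+a_1a_3a_4+a_2a_3a_4}{4}\leq C.\]
\end{thm}

For even side-lengths we obtain the conjectured value exactly.

\begin{thm}\label{thm:even}
If $a_1,a_2,a_3,a_4\geq6$ are even, then
\[m(a_1,a_2,a_3,a_4;4)=\frac{a_1a_2a_3+a_1a_2a_4+a_1a_3a_4+a_2a_3a_4}{4}.\]
\end{thm}

We also confirm the conjecture for arbitrarily elongated grids in infinitely many dimensions.

\begin{thm}\label{thm:powers}
Let $d\geq4$ be a power of two. If $a_1,\dots,a_d$ are even and $a_1=\cdots=a_{d-2}\leq a_{d-1}\leq a_d$, then $m(\mathbf a;d)=\sigma(\mathbf a)/d$.
\end{thm}

These theorems fall short of the full Conjecture~\ref{conj:DNR}. In particular, we have not removed the constant $C$ for $4$-dimensional grids with an odd side.

For context, the behaviour of random infections in $[n]^d$ is well understood for all fixed $2\leq r\leq d$~\cite{AL,Holroyd,BBDM}, whereas sharp extremal results with $r\geq4$ are scarce. In the hypercube, the minimum size of a percolating set was found asymptotically for fixed $r$ by Morrison and Noel~\cite{MN}, and Noel~\cite{Noel} recently found it exactly for $r=4$ in infinitely many dimensions.

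Our overall plan comes from~\cite{DNR}: we treat some thin grids directly, using folded $2$-dimensional shapes, and then combine them recursively. The main difficulty lies in the thin grids, where the infection has to spread without loss through the bulk, along every $2$-dimensional face and along every edge. Section~\ref{sec:prelims} sets up the recursion. In Section~\ref{sec:thin}, we fold a nearly $4$-regular surface into a $2\times a\times b\times c$ grid and infect one of its two colour classes. This is optimal when $a\equiv2\bmod4$ and $b$ and $c$ are even. If $b$ or $c$ is odd, then defects appear along the edges, and we remove them in Section~\ref{sec:odd}. Theorems~\ref{thm:constant} and~\ref{thm:even} are proved in Section~\ref{sec:recursion}, and Theorem~\ref{thm:powers} in Section~\ref{sec:powers}. Section~\ref{sec:concl} contains some open problems.

\section{Preliminaries}\label{sec:prelims}

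The \emph{excess} of a $d$-tuple $\mathbf a$ is
\[\eps(\mathbf a):=m(\mathbf a;d)-\sigma(\mathbf a)/d.\]
It is non-negative by \eqref{eq:SA} and does not depend on the order of the entries. As in~\cite{DNR}, we call $\mathbf a$ \emph{perfect} if $\eps(\mathbf a)=0$. A vertex is \emph{even} or \emph{odd} according to the parity of the sum of its coordinates.

We shall often use the following observation about the $r$-neighbour process. Let $B$ be a $j$-dimensional subgrid in which every vertex has $r-j$ infected neighbours outside $B$. If the $j$ faces of $B$ through one corner are infected, then all of $B$ becomes infected, in order of distance from that corner. We call this \emph{sweeping} $B$. When $j=2$, we say that the vertices of $B$ obey the \emph{two-neighbour rule}. Under this rule, an infected rectangle gains a whole row or column as soon as one vertex next to the corresponding side is infected.

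The next lemma is the recursion of~\cite[Lemma~6.1]{DNR}, with the optimal set for the cube from~\cite{Winkler,PS} as its template. The authors of~\cite{DNR} suggested that this template could be used but did not check it, so we include the short argument, which is modelled on the known proofs for the cube.

\begin{lem}\label{lem:recursion}
Let $t\geq1$ and, for each $i\in[d]$, let $a_i=a_{i,0}+\cdots+a_{i,t-1}$ be a sum of positive integers. Let $T$ be the set of all $x\in\{0,\dots,t-1\}^d$ whose coordinate sum is divisible by $t$. Then
\[\eps(a_1,\dots,a_d)\leq\sum_{x\in T}\eps(a_{1,x_1},\dots,a_{d,x_d}).\]
\end{lem}

\begin{proof}
Cut side $i$ into consecutive intervals of lengths $a_{i,0},\dots,a_{i,t-1}$. This cuts the grid into blocks $B_x$ for $x\in\{0,\dots,t-1\}^d$. Place a minimum percolating set of $B_x$ in each block with $x\in T$. Since $T$ meets every axis-parallel line exactly once, we have $\sum_{x\in T}\sigma(a_{1,x_1},\dots,a_{d,x_d})=\sigma(\mathbf a)$. So it is enough to show that the other blocks become infected.

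For $x\notin T$, let $j\in[t-1]$ be the residue of its coordinate sum modulo $t$, and put $\Phi(x):=\sum_i x_i^2-j(j-1)$. Let $e_1,\dots,e_d$ be the standard basis. For $i\in[d]$, set $x^{(i)}:=x-e_i$ if $x_i\geq j$ and $x^{(i)}:=x+e_i$ if $x_i<j$. In both cases $x^{(i)}\in\{0,\dots,t-1\}^d$. If $x^{(i)}\notin T$, then $\Phi(x^{(i)})-\Phi(x)$ equals $2(j-x_i)-1$ in the first case and $2(x_i-j)+1$ in the second, and so it is negative. By induction on $\Phi(x)$, the block $B_x$ has a fully infected neighbouring block in each of the $d$ directions. It is then infected in order of distance from the corner at which these blocks meet it.
\end{proof}

When $t=2$, we write each $a_i$ as a first part plus a second part, and the lemma uses the blocks with an even number of first parts, or those with an odd number. We may choose which, since the two parts of one side can be placed in either order.

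\section{A Folded Surface in Thin Grids}\label{sec:thin}

Throughout this section and the next, $r=4$, $a\equiv2\bmod4$ and $b,c\geq2$. Put $n:=a-1$, $p:=b-1$ and $q:=c-1$, so that $n\equiv1\bmod4$. We work in the grid
\[G:=\{0,1\}\times\{0,\dots,n\}\times\{0,\dots,p\}\times\{0,\dots,q\},\]
and we write $\sigma:=\sigma(2,a,b,c)=abc+2(ab+ac+bc)$. The vertex $(0,x,y,z)$ is called \emph{cell $(y,z)$ of slice $x$}. The cells in $K:=[p]\times[q]$ form the \emph{core} of a slice, and $(0,q)$ and $(p,0)$ are its \emph{rail cells}. A slice is \emph{odd} or \emph{even} according to the parity of $x$, and an even slice has \emph{type $0$} or \emph{type $2$} according to the residue of $x$ modulo $4$. It is \emph{inner} if $0<x<n$. Every inner odd slice lies between a slice of type $0$ and a slice of type $2$.

The \emph{roof} is the set of vertices $(1,x,y,z)$ with $xyz=0$. Let $U$ consist of the roof together with the following cells (see Figure~\ref{fig:surface}):
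\begin{itemize}
\item in each inner odd slice, the rail cells and the core;
\item in each slice of type $0$, the rail cells and the core cells with $y=p$ or $z=q$;
\item in each slice of type $2$, the rail cells and the core cells with $y=1$ or $z=1$;
\item all cells of slice $n$.
\end{itemize}
In an even slice, the cells of $U$ form a path with $p+q+1$ vertices between the two rail cells. Let $A$ be the set of odd vertices of $U$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.5]
\begin{scope}
\paint{gray}{0/3,2/3,3/2,3/0}
\paint{gray!25}{1/3,3/3,3/1}
\draw (0,0) grid (4,4); \draw[ultra thick] (1,1) rectangle (4,4);
\node at (2,-0.8) {type $0$};
\end{scope}
\begin{scope}[xshift=6cm]
\paint{gray}{1/1,1/3,2/2,3/1,3/3}
\paint{gray!25}{1/2,2/1,2/3,3/2,0/3,3/0}
\draw (0,0) grid (4,4); \draw[ultra thick] (1,1) rectangle (4,4);
\node at (2,-0.8) {inner odd};
\end{scope}
\begin{scope}[xshift=12cm]
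\paint{gray}{0/3,1/2,2/1,3/0}
\paint{gray!25}{1/3,1/1,3/1}
\draw (0,0) grid (4,4); \draw[ultra thick] (1,1) rectangle (4,4);
\node at (2,-0.8) {type $2$};
\end{scope}
\begin{scope}[xshift=18cm]
\fill[gray!25] (0,0) rectangle (4,4);
\paint{gray}{0/0,0/2,1/1,1/3,2/0,2/2,3/1,3/3}
\draw (0,0) grid (4,4); \draw[ultra thick] (1,1) rectangle (4,4);
\node at (2,-0.8) {slice $n$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The slices when $p=q=3$, with $y$ increasing to the right and $z$ increasing upwards. Cells of $A$ are dark, the other cells of $U$ are light, and the core is outlined.}
\label{fig:surface}
\end{figure}

\begin{lem}\label{lem:Uperc}
The set $U$ percolates in $G$.
\end{lem}

\begin{proof}
A core cell of an even slice $x$ has two neighbours in $U$ outside its slice. They lie in slices $x-1$ and $x+1$ if $x>0$, and in slice $1$ and the roof if $x=0$. Two adjacent sides of this core lie in $U$, so it is swept. Thus all cores become infected.

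Each vertex $(0,x,0,z)$ with $z\geq1$ now has an infected neighbour in the roof and another in a core. These vertices form a rectangle whose sides $x=n$ and $z=q$ lie in $U$, so they are swept. The same goes for the vertices $(0,x,y,0)$ with $y\geq1$. Next, the vertices $(0,x,0,0)$ become infected for $x=n-1,\dots,0$ in turn. Finally, the vertices with first coordinate $1$ form a $3$-dimensional subgrid, which is swept starting from the roof.
\end{proof}

Call a vertex \emph{exceptional} if it is one of the eight corners of $G$ with an odd number of non-zero coordinates, or if it is cell $(1,1)$ or $(p,q)$ of an inner odd slice.

\begin{lem}\label{lem:degree}
Every vertex of $U$ that is not exceptional has at least four neighbours in $U$. If $p,q\geq2$, then cells $(1,q)$ and $(p,1)$ of an inner odd slice have five.
\end{lem}

\begin{proof}
Let $(1,x,y,z)$ be a roof vertex that is not exceptional. Then one or two of $x,y,z$ are zero, and at most one of them takes its largest value. If none does, then the vertex has four neighbours in the roof. Otherwise it has three, and $(0,x,y,z)$ is a fourth neighbour in $U$, since it is a rail cell, a cell of slice $n$, or a cell of slice $0$ with $y=p$ or $z=q$.

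A rail cell of an inner slice is adjacent to the roof, to two rail cells and to a core cell in $U$. The rail cells of slice $0$ are exceptional. A core cell of $U$ in an even slice has two neighbours on the path in that slice, and two neighbours in $U$ outside the slice.

A core cell of an inner odd slice has four neighbours in that core, less one for each side of the core that contains it. If it lies on $y=1$ or $z=1$, then its neighbour in the adjacent slice of type $2$ is in $U$. If it lies on $y=p$ or $z=q$, then so is its neighbour in the adjacent slice of type $0$. Hence only $(1,1)$ and $(p,q)$ can have fewer than four neighbours in $U$. The cells $(1,q)$ and $(p,1)$ are also adjacent to a rail cell, which gives the second statement.

In slice $n$, a neighbour lost on the side $y=0$ or $z=0$ is likewise replaced by one in the roof, and a neighbour lost on $y=p$ or $z=q$ by one in slice $n-1$. This leaves only $(0,0)$ and $(p,q)$, which are exceptional.
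\end{proof}

\begin{lem}\label{lem:count}
We have
\[|A|=\begin{cases}\sigma/4&\text{if $b$ and $c$ are even},\\
\sigma/4-1&\text{if $b$ is odd and $c$ is even},\\
\sigma/4+(a-6)/4&\text{if $b$ and $c$ are odd}.\end{cases}\]
\end{lem}

\begin{proof}
The table gives the number of elements of $A$ in each part of $U$.
\begin{center}
\begin{tabular}{l|cccc}
$b,c$ & roof & even slice & inner odd slice & slice $n$\\\hline
even, even & $(abc-npq+1)/2$ & $(p+q+2)/2$ & $(pq+1)/2$ & $bc/2$\\
odd, even & $(abc-npq)/2$ & $(p+q+1)/2$ & $pq/2+1$ & $bc/2$\\
odd, odd & $(abc-npq)/2$ & $(p+q)/2$ & $pq/2+2$ & $(bc+1)/2$
\end{tabular}
\end{center}
There are $a/2$ even slices and $a/2-1$ inner odd slices. The result follows by summing, using $pq+p+q=bc-1$ and $abc-npq=ab+ac+bc-a-b-c+1$.
\end{proof}

\begin{prop}\label{prop:even}
If $a\equiv2\bmod4$ and $b$ and $c$ are even, then $(2,a,b,c)$ is perfect.
\end{prop}

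\begin{proof}
Here $n$, $p$ and $q$ are odd, so every exceptional vertex is odd. By Lemma~\ref{lem:degree}, every even vertex of $U$ has four neighbours in $A$. Thus $A$ infects $U$ in one step, and it percolates by Lemma~\ref{lem:Uperc}. Lemma~\ref{lem:count} gives $|A|=\sigma/4$.
\end{proof}

\section{Thin Grids with Odd Sides}\label{sec:odd}

If $b$ is odd and $c$ is even, then every inner odd slice contains an even exceptional vertex. We cannot afford to add all of these to $A$. Instead, we move one infected vertex in every fourth slice.

\begin{prop}\label{prop:oneodd}
If $a\equiv2\bmod4$, $b\geq5$ is odd and $c\geq4$ is even, then $\eps(2,a,b,c)\leq3$.
\end{prop}

\begin{proof}
Now $p\geq4$ is even and $q\geq3$ is odd. The even exceptional vertices are the four exceptional corners with $y=p$ and the cells $(p,q)$ of the inner odd slices. Form $B$ from $A$ by adding these four corners and, in each slice of type $2$, replacing $(p,1)$ by $(p,q)$. By Lemma~\ref{lem:count}, $|B|=\sigma/4+3$.

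In an inner odd slice, the cell $(p,q)$ has four neighbours in $B$, namely two in its core and one in each adjacent slice. The cell $(p,1)$ had five neighbours in $A$ and keeps four of them. By Lemma~\ref{lem:degree}, after one step all of $U$ is infected, except possibly for the cells $(p-1,1)$, $(p,1)$ and $(p,0)$ in the slices of type $2$.

The core of such a slice now obeys the two-neighbour rule, so $[p-2]\times[q]$ is swept. The cell $(p-1,q)$ lies between this rectangle and the infected cell $(p,q)$. Hence it becomes infected, followed by the columns $y=p-1$ and $y=p$ of the core. Then $(p,0)$ has four infected neighbours. So $U$ becomes infected, and $B$ percolates by Lemma~\ref{lem:Uperc}.
\end{proof}

If $b$ and $c$ are both odd, then $A$ has one vertex too many for every four slices. To save this vertex, we let part of the infection be passed from each slice to the next.

\begin{prop}\label{prop:twoodd}
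If $a\equiv2\bmod4$ and $b,c\geq9$ are odd, then $\eps(2,a,b,c)\leq4bc$.
\end{prop}

\begin{proof}
Now $p,q\geq8$ are even. Write $\cl uv$ for the cell $(p-8+u,\,q-8+v)$, and put $w:=\cl35$ and $s:=\cl75$. Form $B$ from $A$ by adding every vertex of $G$ with $x\in\{0,n\}$ and changing the inner slices as follows (see Figure~\ref{fig:twoodd}).
\begin{center}
\begin{tabular}{l|l|l}
inner slice & delete & add\\\hline
odd & $w,\ s$ & nothing\\
type $2$ & $(p,1),\ (1,q-2)$ & $w,\ \cl65,\ \cl85,\ \cl76$\\
type $0$ & $(1,q)$ & $w,\ (1,q-2)$
\end{tabular}
\end{center}
All of the deleted cells belong to $A$. The $a-2$ inner slices split into groups of four consecutive slices, and each group loses seven vertices and gains six. By Lemma~\ref{lem:count},
\[|B|\leq\frac\sigma4+\frac{a-6}4-\frac{a-2}4+4bc<\frac\sigma4+4bc.\]
We show in five steps that $B$ infects $U$, which suffices by Lemma~\ref{lem:Uperc}. Let $W$ consist of $w$ and the four cells adjacent to it, and let $S:=\{s,\cl74\}$.

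\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.45]
\begin{scope}
\foreach \y in {1,3,5,7}{\foreach \z in {1,3,5,7}{
\fill[gray] (\y,\z) rectangle ++(1,1); \fill[gray] (\y+1,\z+1) rectangle ++(1,1);}}
\paint{white}{3/5,7/5}
\draw (1,1) grid (9,9); \draw[ultra thick] (1,1) rectangle (9,9);
\node at (3.5,5.5) {\small$w$}; \node at (7.5,5.5) {\small$s$};
\node at (5,0) {odd};
\end{scope}
\begin{scope}[xshift=10cm]
\paint{gray}{1/2,1/4,1/8,2/1,4/1,6/1,3/5,6/5,8/5,7/6}
\draw (1,1) grid (9,9); \draw[ultra thick] (1,1) rectangle (9,9);
\node at (3.5,5.5) {\small$w$}; \node at (7.5,5.5) {\small$s$};
\node at (5,0) {type $2$};
\end{scope}
\begin{scope}[xshift=20cm]
\paint{gray}{8/1,8/3,8/5,8/7,3/8,5/8,7/8,1/6,3/5}
\draw (1,1) grid (9,9); \draw[ultra thick] (1,1) rectangle (9,9);
\node at (3.5,5.5) {\small$w$}; \node at (7.5,5.5) {\small$s$};
\node at (5,0) {type $0$};
\end{scope}
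\end{tikzpicture}
\end{center}
\caption{The set $B$ in the cores of the inner slices when $p=q=8$. In this case $\cl uv=(u,v)$, and the bottom left cell is $(1,1)$.}
\label{fig:twoodd}
\end{figure}

\medskip\noindent\emph{Step 1. The roof becomes infected, and so does every cell of $U$ outside $W\cup S$ in the inner odd slices.}
Each exceptional vertex is odd or has $x\in\{0,n\}$. So, by Lemma~\ref{lem:degree}, we need only examine the even vertices that are adjacent to a deleted vertex. None of these is in the roof. In an inner odd slice, the cells $(1,q)$ and $(p,1)$ had five neighbours in $A$ and lose at most one. Each of $(1,q-2)$, $\cl65$, $\cl85$ and $\cl76$ loses one neighbour and gains another. The remaining cells to consider are $\cl74$ and the four cells adjacent to $w$. These lie in $W\cup S$, and we note that each of them has three infected neighbours in its own slice.

From now on, the core cells outside $W\cup S$ in the inner even slices obey the two-neighbour rule.

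\medskip\noindent\emph{Step 2. The cell $\cl34$ becomes infected in every inner odd slice. Moreover, $\cl45$ in a slice of type $2$, and $\cl36$ in an inner slice of type $0$, acquire three infected neighbours in their own slices.}
In a slice of type $2$, the cells $(y,1)$ with $1\leq y\leq p-2$ and $(1,z)$ with $1\leq z\leq q-4$ become infected, since each is in $B$ or has two neighbours in $B$ within the slice. The rectangle $[p-2]\times[q-5]$ avoids $W\cup S$ and is swept. In the row above it, the infection runs from $(1,q-4)$ to $\cl24$. Starting from $\cl65\in B$, it also reaches $\cl64$, $\cl54$, $\cl44$ and $\cl55$. Now $\cl34$ has the four infected neighbours $\cl24$, $\cl44$, $\cl33$ and $w$. So it becomes infected, and so does the same cell in both adjacent slices. The cell $\cl45$ has the three infected neighbours $w$, $\cl44$ and $\cl55$.

In an inner slice of type $0$, the side $y=p$ of the core and the cells $(y,q)$ with $y\geq3$ become infected in the same way. Sweeping from the corner $(p,q)$ then infects $\cl u7$ for $3\leq u\leq8$ and $\cl u6$ for $4\leq u\leq8$. So $\cl36$ has the three infected neighbours $w$, $\cl46$ and $\cl37$.

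\medskip\noindent\emph{Step 3. The set $W$ becomes infected in every inner odd slice $x$.}
We use induction on $x$. For $x=1$, the cells adjacent to $w$ have a fourth infected neighbour in slice $0$, and they then infect $w$. Let $x\geq3$, and suppose that $W$ is infected in slice $x-2$. Let $v:=\cl45$ if slice $x-1$ has type $2$, and $v:=\cl36$ otherwise. By Step 2, $v$ becomes infected in slice $x-1$, and then also in slice $x$. Cell $w$ of slice $x$ is now adjacent to the infected cells $v$ and $\cl34$, and to vertices of $B$ in slices $x-1$ and $x+1$. So it becomes infected, and the rest of $W$ follows.

\medskip\noindent\emph{Step 4. The set $S$ becomes infected in every inner odd slice.}
By Step 3, the cells of $W$ in the inner even slices now obey the two-neighbour rule. In an inner slice of type $0$, the infection therefore runs from $w$ to $\cl45$, $\cl55$ and $\cl65$, as the cells above them were infected in Step 2. At this point $\cl65$, $\cl85$ and $\cl76$ are infected in \emph{every} inner slice. These are three of the neighbours of $s$. Since slice $0$ is infected, $s$ becomes infected in slices $1,2,\dots,n-1$ in turn. In each odd slice it then infects $\cl74$.

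\medskip\noindent\emph{Step 5. The rest of $U$ becomes infected.}
The whole core of each inner even slice now obeys the two-neighbour rule. In type $0$, the rectangle $\{3,\dots,p\}\times[q]$ is swept. Together with $(1,q-2)$ it infects $(2,q-2)$, and the columns $y=2$ and $y=1$ follow. In type $2$, the rectangle $[p-2]\times[q-4]$ is swept. The cells $\cl65$, $s$, $\cl85$ and $\cl76$ add to it, in this order, the row $z=q-3$, the columns $y=p-1$ and $y=p$, and the row $z=q-2$. Since $(1,q)\in B$, the cell $(1,q-1)$ and then the last two rows become infected. Finally, the rail cells of the inner even slices have four infected neighbours.
\end{proof}

\section{Recursive Constructions}\label{sec:recursion}

To prove Theorem~\ref{thm:constant}, we reduce an arbitrary grid to a bounded number of thin ones.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The lower bound is \eqref{eq:SA}. Since $a_i\geq18$, we can write
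\[a_i=4+s_i+\ell_i,\qquad\text{where }s_i\in\{8,9,10,11\},\ \ell_i\equiv2\bmod4\text{ and }\ell_i\geq6.\]
Apply Lemma~\ref{lem:recursion} with $t=2$ to the sums $a_i=4+(s_i+\ell_i)$, using the eight blocks that have an odd number of sides equal to $4$. Apply it again to each of these blocks, splitting $4$ as $2+2$ and $s_i+\ell_i$ into its two summands. This bounds $\eps(\mathbf a)$ by the total excess of $64$ blocks. Each of them has exactly one or exactly three sides equal to $2$, and its other sides are among the $s_i$ and $\ell_i$.

A block that uses no $\ell_i$ has at most $2\cdot11^3$ vertices, which bounds its excess. Any other block has the form $(2,\ell_i,b,c)$ up to order. If $b$ and $c$ are even, then its excess is $0$ by Proposition~\ref{prop:even}. If only $b$ is odd, then $b\in\{9,11\}$ and $c\geq6$, so its excess is at most $3$ by Proposition~\ref{prop:oneodd}. If both are odd, then $b,c\in\{9,11\}$, so its excess is at most $4\cdot11^2$ by Proposition~\ref{prop:twoodd}. The theorem follows with $C=128\cdot11^3$, a value that we have not tried to optimize.
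\end{proof}

Call a quadruple of even positive integers \emph{good} if one of its smallest entries is congruent modulo $4$ to an entry in another position.

\begin{lem}\label{lem:good}
Every good quadruple is perfect.
\end{lem}

\begin{proof}
We use induction on the smallest entry. If it is $2$, then Proposition~\ref{prop:even} applies. Otherwise, apply Lemma~\ref{lem:recursion} to $a_i=2+(a_i-2)$, using the blocks with an even number of first parts. The block $(a_1-2,\dots,a_4-2)$ is good, and so it is perfect by induction. Every other block has two sides equal to $2$ and is perfect by Proposition~\ref{prop:even}.
\end{proof}

Goodness depends on which side is the shortest. This allows us to cut the remaining grids into good blocks that are thin in different directions.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Lemma~\ref{lem:good}, we may assume that $a_1$ is smaller than the other entries and that $a_1\not\equiv a_2\equiv a_3\equiv a_4\bmod4$. In both cases below, we apply Lemma~\ref{lem:recursion} using the blocks with an even number of first parts. It suffices to check that these blocks are good.

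Suppose that $a_1\equiv2\bmod4$. Write $a_1=4+(a_1-4)$ and $a_i=2+(a_i-2)$ for $i\geq2$. All of these parts except $4$ are congruent to $2$ modulo $4$, so a block that avoids the part $4$ is good. A block that uses it also uses a part equal to $2$, and so it is good as well.

Suppose that $a_1\equiv0\bmod4$, so that $a_1\geq8$ and $a_2,a_3,a_4\geq10$. Write
\[a_1=6+(a_1-6),\quad a_2=4+(a_2-4),\quad a_3=(a_3-2)+2,\quad a_4=(a_4-2)+2.\]
The parts divisible by $4$ are exactly the first parts of $a_2$, $a_3$ and $a_4$. A block that uses the second part of $a_1$ therefore has zero or two entries divisible by $4$, and so it is good. The other four blocks are
\[(6,4,2,2),\quad(6,a_2-4,a_3-2,2),\quad(6,a_2-4,2,a_4-2),\quad(6,4,a_3-2,a_4-2).\]
The first three contain both $2$ and $6$. The last has smallest entry $4$, which is congruent to $a_3-2$ modulo $4$. So all four are good.
\end{proof}

\section{Dimensions That Are Powers of Two}\label{sec:powers}

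In this section, the initial infection is built from the cosets of the extended Hamming code.

\begin{prop}\label{prop:hamming}
If $d=2^k\geq4$ and $b$ and $c$ are even, then the $d$-tuple $(2,\dots,2,b,c)$ is perfect.
\end{prop}

\begin{proof}
Index the directions by the group $\Gamma:=\mathbb F_2^k$, and write the grid as $\prod_{i\in\Gamma}\{0,\dots,a_i-1\}$. Here $a_i=2$ unless $i$ is one of two directions $\alpha$ and $\beta$, which have lengths $b$ and $c$. The \emph{colour} of a vertex $v$ is $\chi(v):=\sum_{i\in\Gamma}v_i\,i\in\Gamma$. Let $A$ be the set of even vertices $v$ that are an endpoint of their line in direction $\chi(v)$.

An even vertex $v$ has colour $i$ if and only if $\sum_{j\neq i}v_j(i+j)=0$. This condition depends only on the line through $v$ in direction $i$. Since all sides are even and the elements $i+j$ span $\Gamma$, it holds for exactly a $1/d$ fraction of the lines in that direction. Each line has exactly one even endpoint. Summing over $i$ gives $|A|=\sigma(\mathbf a)/d$.

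Call a vertex \emph{special} if it is even with colour in $\{\alpha,\beta\}$, or odd with colour in $\{0,\alpha+\beta\}$. A neighbour of a special vertex is special exactly when the edge between them has direction $\alpha$ or $\beta$. Every even vertex that is not special lies in $A$, because the relevant line has only two vertices.

Let $v$ be odd and not special. For $i\in\{\alpha,\beta\}$, let $t_i\in\{1,2\}$ be its number of neighbours in direction $i$. Then $v$ has $d-2+t_\alpha+t_\beta$ neighbours, of which exactly two are special. They lie in the directions $\chi(v)+\alpha$ and $\chi(v)+\beta$, neither of which is $\alpha$ or $\beta$. The special neighbour of colour $i$ has the same $i$th coordinate as $v$, so it lies in $A$ if and only if $t_i=1$. The number of neighbours of $v$ in $A$ is thus
\[(d-4+t_\alpha+t_\beta)+(2-t_\alpha)+(2-t_\beta)=d.\]
So every vertex that is not special is infected after one step.

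The special vertices form disjoint $b\times c$ rectangles with coordinates $(v_\alpha,v_\beta)$, and these now obey the two-neighbour rule. In such a rectangle, the even vertices of colour $\alpha$ form one residue class of $(v_\alpha,v_\beta)$ modulo $2$, and those of colour $\beta$ form the class obtained by adding $(1,1)$. As $b$ and $c$ are even, we may reflect the rectangle so that these classes are $(0,1)$ and $(1,0)$, respectively. Then $A$ contains all vertices $(0,j)$ and $(j,0)$ of the rectangle with $j$ odd. These infect the two sides through $(0,0)$, and the rectangle is swept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $t:=a_1/2$, and write each $a_i$ as a sum of $t-1$ parts equal to $2$ and one part equal to $a_i-a_1+2$. Every block in Lemma~\ref{lem:recursion} is then perfect by Proposition~\ref{prop:hamming}.
\end{proof}

\section{Conclusion}\label{sec:concl}

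The excess in Theorem~\ref{thm:constant} comes only from blocks of bounded size and from bounded neighbourhoods of the corners of the other blocks. Removing it would settle the first open case of Conjecture~\ref{conj:DNR}.

\begin{prob}
Show that $m(\mathbf a;4)=\lceil\sigma(\mathbf a)/4\rceil$ whenever $a_1,a_2,a_3,a_4$ are large and at least one of them is odd.
\end{prob}

Among grids with even sides, Lemma~\ref{lem:good} and Theorem~\ref{thm:even} leave only two families undecided. These are $(2,b,c,e)$ with $b,c,e\equiv0\bmod4$, and $(4,b,c,e)$ with $b,c,e\geq6$ and $b,c,e\equiv2\bmod4$.

Our surface uses the fact that the degree of the square lattice equals the threshold $4$, and we do not know a substitute in higher dimensions. The following weakening of Conjecture~\ref{conj:DNR} seems to be a natural next step.

\begin{prob}
For $d\geq5$, show that $\eps(a_1,\dots,a_d)$ is bounded by a function of $d$ when all of the $a_i$ are large.
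\end{prob}

When $d\geq5$ is not a power of two, we do not know a single perfect $d$-tuple whose entries are not all equal.

\end{document}
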